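\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\dir}{\overrightarrow}
\newcommand{\revdir}{\overleftarrow}

\begin{document}

\title{A short proof of a localization theorem\\ for Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A classical criterion of Bauer et~al.~(1989) for the existence of a Hamilton cycle
compares degree sums of independent triples with the order and the connectivity of a graph.
Asratian, Granholm and Khachatryan (2018) proved a local analogue,
in which both parameters are measured in balls of radius~3.

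We give a short, self-contained proof of their theorem.
The key fact is that a non-Hamiltonian graph satisfying the local condition
would itself be a ball of radius~3.
A single vertex cut of the whole graph then replaces the analysis of cuts in balls.
The proof also yields their local analogue of Bondy's theorem on dominating cycles
and a stronger form of their theorem on Hamiltonian curves in infinite graphs.
\end{abstract}


\section{Introduction}

All graphs are simple, and undefined terms are as in~\cite{diestel}.
We write $N(u)$ for the neighborhood of a vertex~$u$ in a graph~$G$,
$d(u)$ for its degree, $d(u,v)$ for the distance from $u$ to~$v$,
and $\kappa(G)$ for the connectivity of~$G$.
The set $M_r(c)=\{v:d(c,v)\le r\}$ induces the \emph{ball} $G_r(c)$.
A vertex $v$ is an \emph{interior} vertex of this ball if $M_1(v)\subseteq M_r(c)$;
in particular all vertices of $M_{r-1}(c)$ are interior.
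An \emph{independent triple} consists of three distinct, pairwise non-adjacent vertices.
A cycle $C$ is \emph{dominating} if the graph $G-C=G-V(C)$ has no edges.

Bondy~\cite{bondy} showed that all longest cycles of a finite 2-connected graph~$G$
are dominating if every independent triple has degree sum at least $|V(G)|+2$.
The following theorem, which extends a result of H\"aggkvist and Nicoghossian~\cite{hn},
gives a bound that forces a Hamilton cycle.
Wei~\cite{wei} found a short proof of it.

\begin{theorem}[Bauer et~al.~\cite{bauer}]
\label{thm:global}
A finite 2-connected graph $G$ is Hamiltonian if each of its independent triples
has degree sum at least $|V(G)|+\kappa(G)$.
\end{theorem}

Such a condition can only hold in graphs of small diameter.
Continuing the work on local conditions in~\cite{hk},
Asratian, Granholm and Khachatryan obtained an analogue
that applies to graphs of arbitrarily large diameter.

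\begin{theorem}[Asratian, Granholm and Khachatryan~{\cite[Thm.~5.3]{agk}}]
\label{thm:main}
Suppose that $G$ is finite and connected, that $|V(G)|\ge3$,
and that for each vertex~$c$ the ball $G_3(c)$ is 2-connected and
\[d(x)+d(y)+d(z)\ge|M_3(c)|+\kappa\bigl(G_3(c)\bigr)\]
whenever $x,y,z$ is an independent triple of interior vertices of $G_3(c)$.
Then $G$ has a Hamilton cycle.
\end{theorem}

The only earlier proof that we know of is the one in~\cite{agk}.
It first shows, by means of two long lemmas, that longest cycles are dominating.
It then adapts Wei's argument to a minimum vertex cut of a carefully chosen ball.
The components left by this cut need not contain interior vertices,
and nearby balls may have different orders and connectivities.
This leads to several levels of cases.

The purpose of this paper is to prove Theorem~\ref{thm:main} without that analysis.
In Section~\ref{sec:dom} we give a shorter proof that longest cycles are dominating.
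Section~\ref{sec:ball} contains the main new step:
if $G$ is not Hamiltonian, then $G=G_3(x)$ for some vertex~$x$.
After this all vertices are interior and there is only one connectivity to consider,
so a brief argument in Section~\ref{sec:main} finishes the proof.
These sections use no result from the literature, not even Theorem~\ref{thm:global};
the ideas that they borrow are credited where they occur.
As a by-product, the term $\kappa(G_3(c))$ can be replaced by~2
for graphs of radius at least~4.
In Section~\ref{sec:inf} we make the same improvement for infinite graphs.


\section{Definitions and preliminary results}
\label{sec:prelim}

Most of our work needs only the inequality
\begin{equation}
\label{eq:bondy}
d(x)+d(y)+d(z)\ge|M_3(c)|+2.
\end{equation}

\begin{definition}
A connected graph on at least three vertices is a \emph{local Bondy graph} if,
for each vertex $c$, the ball $G_3(c)$ is 2-connected and
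\eqref{eq:bondy} holds for all independent triples in $M_2(c)$.
It is a \emph{strong} local Bondy graph if, moreover, \eqref{eq:bondy} holds
for all independent triples of interior vertices of $G_3(c)$.
\end{definition}

The graphs in Theorem~\ref{thm:main} are thus strong local Bondy graphs.

The following notation is used throughout.
Let $G$ be a finite local Bondy graph that is not Hamiltonian.
It has cycles, since its balls of radius~3 are 2-connected.
Fix a longest cycle~$C$, an orientation of~$C$, and a component $H$ of $G-C$.
The path along $C$ from $p$ to $q$ is written $p\dir Cq$ if it follows the orientation
and $p\revdir Cq$ if it goes against it, and likewise for subpaths of a path.
For $p\in V(C)$ let $p^+$ be the successor of $p$ on~$C$,
and \emph{for $p\notin V(C)$ put $p^+=p$}.
This defines a permutation of $V(G)$, and $Y^+$ denotes the image of a set~$Y$.
Note that $N(u)^+$ is a subset of $M_2(u)$ with $d(u)$ elements.

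A \emph{link} is an edge $uy$ with $u\in V(H)$ and $y\in V(C)$, written in this order.
Its end $y$ is called an \emph{attachment}.
Two links $uy$ and $vz$ with $y\ne z$ (possibly $u=v$),
together with a $(v,u)$-path $Q$ in~$H$, give a path
\[P=y^+\dir Cz\,v\dir Qu\,y\revdir Cz^+\]
from $y^+$ to $z^+$.
Let $\pi(p)$ be the predecessor of $p$ on $P$ if $p\in V(P)\setminus\{y^+\}$,
and let $\pi(p)=p$ if $p\notin V(P)$.
Then $\pi$ is a bijection from $V(G)\setminus\{y^+\}$ to $V(G)\setminus\{z^+\}$.
The first lemma is standard; part~(b) is Ore's argument~\cite{ore}.

\begin{lemma}
\label{lem:basic}
Let $uy$ be a link, and in (b) and (c) let $vz$ be a link with $z\ne y$.
\begin{enumerate}
\item[(a)] The vertex $y^+$ has no neighbor in $H$.
\item[(b)] We have $y^+z^+\notin E(G)$ and $\pi\bigl(N(y^+)\bigr)\cap N(z^+)=\emptyset$.
\item[(c)] If $u\ne v$, then $y^{++}z^+\notin E(G)$.
\end{enumerate}
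\end{lemma}

\begin{proof}
(a) Otherwise the edge $yy^+$ of $C$ could be replaced by a path through $H$ containing~$u$.

(b) Since $V(C)\cup\{u\}\subseteq V(P)$, no cycle contains $V(P)$.
Hence $y^+z^+\notin E(G)$.
If $p\in N(y^+)$ and $\pi(p)\in N(z^+)$, then such a cycle would be
$y^+\dir Pz^+py^+$ when $p\notin V(P)$,
and $y^+\dir P\pi(p)\,z^+\revdir Pp\,y^+$ when $p\in V(P)$.

(c) By (a), $z\ne y^+$, so $y^{++}$ is the second vertex of~$P$.
The edge $y^{++}z^+$ would close $P-y^+$ into a cycle that,
compared with~$C$, gains $u$ and $v$ and loses only~$y^+$.
\end{proof}

The second lemma is a general form of a count that appears repeatedly in~\cite{agk}.

\begin{lemma}
\label{lem:count}
Let $u\in V(H)$, let $y$ be any attachment, and let $c$ be a vertex with
$N(u)^+\subseteq M_3(c)$. (The inclusion always holds if $c\in M_1(u)$.)
\begin{enumerate}
\item[(a)] If $u,y^+,b$ is an independent triple of interior vertices of $G_3(c)$
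with degree sum at least $|M_3(c)|+k$,
then $b$ has more than $k$ neighbors in $N(y^+)\cup N(u)^+$.
\item[(b)] If $z$ is an attachment and $u,y^+,z^+\in M_2(c)$, then $d(y^+,z^+)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a,b), the successor of an attachment has no neighbor in $N(u)^+$.
So $T=N(y^+)\cup N(u)^+$ has $d(y^+)+d(u)$ elements.
In~(a), both $T$ and $N(b)$ lie in $M_3(c)\setminus\{u\}$,
and therefore $|T\cap N(b)|\ge k+1$.
In~(b) we may assume that $z\ne y$.
Then (a) applies with $b=z^+$ and $k=2$.
Thus $z^+$ has a neighbor in~$T$, and this neighbor must lie in $N(y^+)$.
\end{proof}

Taking $c=u$ in (b), we see that
\begin{equation}
\label{eq:close}
d(y^+,z^+)\le2\quad\text{whenever $uy$ and $uz$ are links.}
\end{equation}


\section{Longest cycles are dominating}
\label{sec:dom}

We begin with the local analogue of Bondy's theorem.

\begin{theorem}[{\cite[Thm.~4.3]{agk}}]
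\label{thm:dom}
In a finite local Bondy graph all longest cycles are dominating.
\end{theorem}

The proof rests on the fact that disjoint links are far apart.
The assertion about $z^+$ below is essentially \cite[Lemma~4.4]{agk};
here it is obtained by exhibiting three disjoint sets.

\begin{lemma}
\label{lem:far}
If $uy$ and $vz$ are disjoint links, then none of $v$, $z$, $z^+$ lies in $M_2(y^+)$.
\end{lemma}

\begin{proof}
If some $c\in\{v,z\}$ lies in $M_2(y^+)$, then $v,y^+,z^+\in M_2(c)$,
and Lemma~\ref{lem:count}(b), applied to~$v$, gives $d(y^+,z^+)\le2$.
So it suffices to derive a contradiction from $d(y^+,z^+)\le2$.

Let $W=N(u)\cap V(C)$.
By~\eqref{eq:close} we have $W^+\cup\{u\}\subseteq M_2(y^+)$, so $N(u)^+\subseteq M_3(y^+)$.
Lemma~\ref{lem:count}(b) with $c=y^+$ now gives $d(w^+,z^+)\le2$ for all $w\in W$.
We may therefore replace $y$ by the last vertex of $W\setminus\{z\}$ before $z$ on~$C$.

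Take $P$ and $\pi$ for the links $uy$ and $vz$, and put $R=(W\setminus\{y,z\})^+$.
If $w\in W\setminus\{y,z\}$, then $w$ lies on $z^+\dir Cy$ by the choice of~$y$,
and $w^+\ne y$ by Lemma~\ref{lem:basic}(a).
As $P$ traverses this arc backwards, $\pi(w^+)=w^{++}$.
Consider the sets
\[N(z^+),\qquad \pi\bigl(N(y^+)\cup R\bigr),\qquad N(u)\cap V(H).\]
The first two are disjoint by Lemma~\ref{lem:basic}(b)
and by Lemma~\ref{lem:basic}(c) for the links $uw$ and~$vz$.
By Lemma~\ref{lem:basic}(a) they contain no vertex of $H$ except $\pi(y)=u$,
so they are disjoint from the third.

None of the three sets contains $z^+$.
All three lie in $M_3(y^+)$,
because $M_2(y^+)$ contains $z^+$, $u$ and $N(y^+)\cup R$,
and $\pi$ moves a vertex by at most one step.
Finally, $N(y^+)\cap R=\emptyset$ by Lemma~\ref{lem:basic}(b),
and $|R|+|N(u)\cap V(H)|\ge d(u)-2$. Hence
\[d(z^+)+d(y^+)+d(u)-2\le|M_3(y^+)|-1.\]
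This contradicts~\eqref{eq:bondy}, since $u,y^+,z^+$ is an independent triple in $M_2(y^+)$.
\end{proof}

The next proof shortens that of \cite[Lemma~4.5]{agk}.
It keeps the use of the ball $G_3(y^+)$ and two of the triples considered there.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:dom}]
Suppose that $H$ has at least two vertices. Observe that
\begin{equation}
\label{eq:star}
\text{each link has an end that lies on no other link.}
\end{equation}
Indeed, if a link $vy$ met other links $uy$ and $vz$,
then these two would be disjoint and $v\in M_2(y^+)$, contrary to Lemma~\ref{lem:far}.

Fix a link $uy$.
By~\eqref{eq:star} it has an end $t$ such that every link avoiding $t$ is disjoint from~$uy$.
The ball $G_3(y^+)$ contains $u$ and a neighbor of $u$ in~$H$,
so the connected graph $G_3(y^+)-t$ meets both $H$ and~$C$.
It therefore contains a link $vz$, which is disjoint from~$uy$.
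By Lemma~\ref{lem:far},
\begin{equation}
\label{eq:three}
d(y^+,v)=d(y^+,z)=3\quad\text{and}\quad d(y^+,z^+)\ge3.
\end{equation}
Choose $s\in N(v)$ and $c\in N(z)$ at distance~2 from~$y^+$.
Then $s\in V(H)$, as otherwise the disjoint links $uy$ and $vs$
would contradict Lemma~\ref{lem:far}.
By~\eqref{eq:star}, $v$ or $z$ lies on no link other than~$vz$.

If $v$ lies on no other link, then $N(v)\cap N(z^+)=\{z\}$.
By~\eqref{eq:three}, $N(y^+)$ is disjoint from $N(v)$ and $N(z^+)$.
So the independent triple $v,y^+,z^+$ in $M_2(c)$
has degree sum at most $|M_3(c)|+1$, contrary to~\eqref{eq:bondy}.

If $z$ lies on no other link, then $s,y^+,z$ is an independent triple in $M_2(s)$.
By Lemma~\ref{lem:count}(a), $z$ has more than two neighbors in $N(y^+)\cup N(s)^+$.
None of them is in $N(y^+)$, by~\eqref{eq:three}, and at most one is in~$H$.
Thus $z$ is adjacent to $w^+$ for some link~$sw$.
The links $sw$ and $vz$ are disjoint, so this contradicts Lemma~\ref{lem:far}.
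\end{proof}


\section{Reduction to a single ball}
\label{sec:ball}

We now show that a vertex missed by a longest cycle forces the whole graph to have small radius.

\begin{theorem}
\label{thm:ball}
If a finite strong local Bondy graph $G$ is not Hamiltonian,
then $G=G_3(x)$ for some vertex~$x$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dom}, $H$ consists of one vertex~$v$.
Put $X=N(v)^+$, and let $h(p)$ be the distance from a vertex $p$ to the set~$X$.
Call $p$ \emph{central} if $X\subseteq M_2(p)$.
The vertex $v$ is central, and by~\eqref{eq:close} so are all vertices of~$X$.

\begin{claim}
If $c$ is central and $h(c)\le1$, then every $b\in M_2(c)$ with $h(b)\ge2$ is central.
\end{claim}

We have $d(c,v)\le h(c)+2\le3$,
and each neighbor of $v$ is adjacent to a vertex of $X\subseteq M_2(c)$.
So $v$ is an interior vertex of $G_3(c)$.
Assume that $b\ne v$, and let $x\in X$.
Since $h(b)\ge2$, the vertex $b$ has no neighbor in $X$ and is not in $N(v)$.
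Thus $v,x,b$ is an independent triple of interior vertices of $G_3(c)$.
By Lemma~\ref{lem:count}(a), $b$ has a neighbor in $N(x)\cup X$, and hence in $N(x)$.
This proves the claim.

\medskip
The claim with $c\in X$ shows that all vertices $p$ with $h(p)=2$ are central.
Suppose that there is a path $p_0p_1p_2p_3p_4$ with $h(p_i)=i$ for each~$i$.
Then $p_2$ is central.
If $d(x,p_1)\ge3$ for some $x\in X$,
then $x,p_1,p_4$ is an independent triple in $M_2(p_2)$ with pairwise disjoint neighborhoods,
contrary to~\eqref{eq:bondy}.
So $p_1$ is central.
The claim with $c=p_1$ shows that $p_3$ is central, which is impossible as $h(p_3)=3$.

Hence $h(p)\le3$ for all vertices~$p$.
Those with $h(p)\in\{0,2\}$ are central, and each of the others has a central neighbor.
Therefore $G=G_3(x)$ for every $x\in X$.
\end{proof}

Triples like those used to exclude the path $p_0p_1p_2p_3p_4$ occur at the end of the proof of
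\cite[Thm.~5.3]{agk}, where they settle the last case of the analysis of a cut.
The point of Theorem~\ref{thm:ball} is that they can be used before any cut is chosen,
and that they then bound the radius of~$G$.

\begin{remark}
By Theorem~\ref{thm:ball}, every finite strong local Bondy graph of radius at least~4 is Hamiltonian.
Some of these graphs are not covered by Theorem~\ref{thm:main}.
For instance, take a cycle of length at least~8,
and replace its vertices by disjoint 4-cycles and its edges by complete joins.
Every triple has degree sum~30,
while every ball of radius~3 has 28 vertices and connectivity~4.
\end{remark}


\section{Proof of the localization theorem}
\label{sec:main}

What remains is the global situation of Theorem~\ref{thm:global}.
We treat it by a condensed form of the cut argument that \cite{agk} adapts from Wei~\cite{wei}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
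Suppose that $G$ is not Hamiltonian, and put $n=|V(G)|$ and $\kappa=\kappa(G)$.
By Theorem~\ref{thm:ball}, $G=G_3(c)$ for some vertex~$c$.
All vertices are interior vertices of this ball, so $\kappa\ge2$ and
\begin{equation}
\label{eq:global}
\text{every independent triple has degree sum at least $n+\kappa$.}
\end{equation}
By Theorem~\ref{thm:dom}, $H$ is a single vertex~$v$.
Put $W=N(v)$, so that $|W|\ge2$.
By Lemma~\ref{lem:basic}, the set $W^+\cup\{v\}$ is independent and $W\cap W^+=\emptyset$.
Thus the edges $ww^+$ with $w\in W$ form a matching~$L$.

Let $y,z\in W$ be distinct,
and let $B\subseteq W$ contain no neighbor of $y^+$ or~$z^+$. We show that
\begin{equation}
\label{eq:ore}
d(y^+)+d(z^+)\le n-1-|B|.
\end{equation}
Take $P$ and $\pi$ for the links $vy$ and $vz$.
If $w\in B$, then $w\notin\{y,z\}$, so the edge $ww^+$ lies on~$P$.
Neither of its ends is adjacent to $y^+$ or~$z^+$,
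so the end that comes first on $P$ is in neither $\pi(N(y^+))$ nor $N(z^+)$.
The last vertex $z^+$ of $P$ is also in neither set.
The two sets are disjoint by Lemma~\ref{lem:basic}(b), and \eqref{eq:ore} follows.

Applying \eqref{eq:ore} with $B=\emptyset$ and \eqref{eq:global} to $v,y^+,z^+$,
we get $|L|=d(v)\ge\kappa+1$.
As $G$ is not complete, it has a vertex cut $S$ of size~$\kappa$,
and some edge $yy^+$ of $L$ avoids~$S$.
Let $A$ be the vertex set of the component of $G-S$ containing this edge,
and let $B=V(G)\setminus(A\cup S)$.
Then $B\ne\emptyset$, and $v\notin B$ because $v$ is adjacent to~$y$.

Suppose that $B\not\subseteq W$.
Choose $b\in B\setminus W$, taking $b\in W^+$ if $B$ meets~$W^+$.
The triple $v,y^+,b$ is independent,
so by Lemma~\ref{lem:count}(a) the vertex $b$ has more than $\kappa$ neighbors in $N(y^+)\cup W^+$.
One of them lies outside~$S$, hence in~$B$, and hence in~$W^+$.
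But then $b\in W^+$ as well, although $W^+$ is independent.

Thus $B\subseteq W$.
Now $v$ has neighbors in both $A$ and~$B$, so $v\in S$.
Consequently $S$ meets at most $\kappa-1$ edges of~$L$,
and a second edge $zz^+$ of $L$ avoids~$S$.
Since $z^+\notin W$, we have $z^+\in A$.
For any $b\in B$ the triple $y^+,z^+,b$ is independent, and \eqref{eq:ore} gives
\[d(y^+)+d(z^+)+d(b)\le(n-1-|B|)+(|B|-1+\kappa)<n+\kappa.\]
This contradicts~\eqref{eq:global}.
\end{proof}


\section{An extension to infinite locally finite graphs}
\label{sec:inf}

A graph is \emph{locally finite} if all its degrees are finite.
A \emph{Hamiltonian curve} of such a graph is a closed curve in its Freudenthal compactification
that passes through each vertex exactly once.
We need only the following criterion.

\begin{theorem}[K\"undgen, Li and Thomassen~\cite{klt}]
\label{thm:klt}
A locally finite graph has a Hamiltonian curve if and only if
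each finite set of its vertices lies on a cycle.
\end{theorem}

The next result is proved in \cite[Thm.~7.4]{agk}
under the stronger hypothesis with $\kappa(G_3(c))$ in place of~2 in~\eqref{eq:bondy}.

\begin{theorem}
Every infinite, locally finite, strong local Bondy graph $G$ has a Hamiltonian curve.
\end{theorem}

\begin{proof}
Fix a vertex $o$ and an integer $r\ge0$.
By Theorem~\ref{thm:klt} it suffices to find a cycle containing $M_r(o)$.
Some cycle passes through~$o$, as $G_3(o)$ is 2-connected.
Among the cycles meeting $M_{r+1}(o)$, choose $C$
with the most vertices in the finite set $F=M_{r+6}(o)$.
Suppose that $M_r(o)\not\subseteq V(C)$.
Then there is an edge $u_0y_0$ with $u_0\in M_r(o)\setminus V(C)$ and $y_0\in V(C)$.
Let $H$ be the component of $G-C$ containing~$u_0$,
and call a link \emph{near} if its end in $H$ belongs to~$F$.

Lemma~\ref{lem:basic} holds for near links.
Indeed, each cycle constructed in its proof either gains $u\in F$ and loses no vertex,
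or gains two vertices $u,v\in F$ and loses only~$y^+$, which is not $y_0$ by part~(a).
Such a cycle contains $y_0\in M_{r+1}(o)$ and has more vertices in $F$ than $C$ has.
The maximality of $C$ entered our proofs only through Lemma~\ref{lem:basic},
and all counts in Sections~\ref{sec:prelim}--\ref{sec:ball} take place in balls.
Hence Lemma~\ref{lem:count} holds when $u\in F$ and $y,z$ are ends of near links,
and \eqref{eq:close} and Lemma~\ref{lem:far} hold for near links.

If $|V(H)|\ge2$, follow the proof of Theorem~\ref{thm:dom} with $uy=u_0y_0$.
It needs \eqref{eq:star} only for $uy$ and~$vz$,
so every link involved contains one of $u,y,v,z,s$.
These vertices lie in $M_3(y_0^+)\subseteq M_{r+5}(o)$.
All these links are therefore near, and we reach the same contradiction.
If $V(H)=\{u_0\}$, then all links are near,
and the proof of Theorem~\ref{thm:ball} shows that $G$ is a ball of radius~3.
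This is impossible, since balls are finite and $G$ is infinite.
\end{proof}


\end{document}
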